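\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\CC}{\mathfrak C}
\newcommand{\I}{\mathfrak I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1: #2.}\ }

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{propo}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\begin{document}

\title{Extensions of simple graph $C^*$-algebras via Toeplitz families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $K$-theoretical criterion, due to Eilers, Gabe, Katsura, Ruiz and Tomforde, for an essential extension of simple graph $C^*$-algebras to be a graph $C^*$-algebra. No classification of nonsimple $C^*$-algebras is used.
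\end{abstract}

\maketitle

\section{Introduction}

When a class of $C^*$-algebras fails to be closed under extensions, the failure can often be read off from $K$-theory. For instance, if $\I$ and $\B$ have real rank zero, the middle algebra in
\begin{equation}\label{ses}
0\longrightarrow\I\longrightarrow\A\overset{\pi}{\longrightarrow}\B\longrightarrow0
\end{equation}
has real rank zero exactly when the exponential map $\partial_0\colon K_0(\B)\to K_1(\I)$ is zero \cite{BP91,LR95}. The same obstruction governs Cuntz--Krieger algebras of real rank zero \cite{Ben19}. For essential extensions of simple graph $C^*$-algebras, a complete list of obstructions was found by Eilers, Gabe, Katsura, Ruiz and Tomforde \cite[Theorem~4.1]{EGKRT}. Their result is Theorem~\ref{main} below, and our purpose is to prove it more simply.

The proof in \cite{EGKRT}, the only one we know of, has twelve cases, according to whether $\I$ and $\B$ are AF or purely infinite and to which algebras have units. The method is to find a graph with the same invariant as $\A$ and then invoke a classification theorem for that kind of extension. It draws on the classification results of \cite{Ror97,ERR09,GR20}, among several others, and on the realization results of \cite{EKRT14,EKTW16}. One case needs an enlarged invariant and a range theorem of its own.

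We instead find a Cuntz--Krieger family inside $\A$. Write $\B=C^*(F)$. The first two conditions of the theorem allow us to lift the generators of $\B$ to a Toeplitz family, whose defect projections lie in $\I$. A direct sum argument shows that such a family is determined, up to unitary equivalence modulo $\I$, by its defects. We may therefore take it to be a family of creation operators on a Fock module. The part of $\I$ orthogonal to the family is a simple graph algebra $C^*(E)$, and the third condition is needed only to see this when $\A$ is unital. Splitting the defects into copies of vertex projections of $E$ gives edges from $F$ to $E$, and the resulting graph presents $\A$. This one argument covers every case except two elementary ones, in which $\B$ is a matrix algebra or $\A$ is AF without unital quotients.

Apart from standard facts, we use two substantial theorems. One is the Kirchberg--Phillips theorem, applied only to choose graphs for simple algebras. The other is the Elliott--Kucerovsky form of Voiculescu's absorption theorem. Both already underlie the classification results used in \cite{EGKRT}.

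Several of the ideas have a history. Measuring an extension by the indices of lifted generators goes back to Cuntz and Krieger \cite{CK80}, and was carried over to graphs in \cite{Tom03a}. Cuntz \cite{Cun81} computed the $\operatorname{Ext}$-class of a block triangular matrix. Bentmann \cite{Ben19} combined this with Kirchberg's classification of nonsimple algebras, using two loops at each vertex to make the off-diagonal block positive; we use loops for the same purpose. Toeplitz families and their Fock representations are treated in \cite{FR99}. The lemmas of Section~\ref{prelim} are variants of known results, credited where they appear.

Section~\ref{prelim} fixes notation, chooses graphs for simple algebras, and recalls absorption. Section~\ref{toeplitz} contains the lifting, uniqueness and gluing arguments for Toeplitz families. The theorem is stated and proved in Section~\ref{mainsec}.

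\section{Preliminaries}\label{prelim}

Graphs are countable. A vertex is \emph{regular} if it emits a finite, nonzero number of edges, and a \emph{loop} is a cycle of length one. A \emph{Toeplitz $F$-family} consists of mutually orthogonal projections $P_v$, $v\in F^0$, and partial isometries $S_e$, $e\in F^1$, with mutually orthogonal ranges, such that $S_e^*S_e=P_{r(e)}$ and $S_eS_e^*\le P_{s(e)}$. Its \emph{defect} at a regular vertex $v$ is
\[
D_v=P_v-\sum_{s(e)=v}S_eS_e^*.
\]
It is a \emph{Cuntz--Krieger family} if all defects vanish, and $C^*(F)$ is generated by a universal such family $(p_v,s_e)$. For a path $\mu=e_1\cdots e_n$ we put $S_\mu=S_{e_1}\cdots S_{e_n}$. Vertices are paths of length zero, with $S_v=P_v$. We use the following standard facts.
\begin{enumerate}[(G1)]
\item $C^*(E)$ is nuclear and satisfies the UCT. Its $K_1$- and $K_0$-groups are the kernel and cokernel of the map $\Z^{(E^0_{\rm reg})}\to\Z^{(E^0)}$ given by $\delta_v\mapsto\sum_{s(e)=v}\delta_{r(e)}-\delta_v$, and $\delta_v$ represents $[p_v]$ \cite{Rae05,DT02,Tom03b}.
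\item $C^*(E)$ is unital if and only if $E^0$ is finite, and AF if and only if $E$ has no cycles. If it is simple, then every cycle has an exit, and it is AF or purely infinite. If $E$ is strongly connected with two loops at each vertex, it is simple and purely infinite \cite[\S2]{DT05}.
\item If every cycle in $E$ has an exit, any Cuntz--Krieger $E$-family with nonzero vertex projections generates a copy of $C^*(E)$ \cite[Theorem~2]{FLR00}.
\end{enumerate}

A projection \emph{over} $\CC$ is one in a matrix algebra over $\CC$, and $\sim$, $\precsim$ denote Murray--von Neumann equivalence and subequivalence. Projections over an AF algebra satisfy cancellation. Over a purely infinite simple algebra, every $K_0$-class is positive, nonzero projections with the same class are equivalent, and any projection is equivalent to a proper subprojection of any nonzero projection \cite[\S4.1]{Ror02}. A full hereditary subalgebra of a separable algebra is stably isomorphic to it, and the inclusion identifies the equivalence classes of projections over the two algebras \cite{Bro77}.

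\subsection*{Graphs for simple algebras}

\begin{defin}
A simple $C^*$-algebra $\CC$ has \emph{finite type} if $K_0(\CC)$ is finitely generated, $\rank K_1(\CC)\le\rank K_0(\CC)$, and either $K_0(\CC)_+=K_0(\CC)$ or $K_0(\CC)\cong\Z$.
\end{defin}

This property depends only on the stable isomorphism class.

\begin{lemma}\label{unital}
A unital simple graph $C^*$-algebra has finite type. If it is AF, it is a matrix algebra.
\end{lemma}

\begin{proof}
The map in (G1) goes from $\Z^m$ to $\Z^n$ with $m\le n<\infty$, which gives the first two conditions. In the purely infinite case every $K_0$-class is positive. In the AF case the graph has finitely many vertices and no cycles, so it has a sink $v$. Then $p_vC^*(E)p_v=\mathbb Cp_v$, and a unital simple algebra with such a corner is a matrix algebra.
\end{proof}

The next lemma is \cite[Theorem~4.7]{KST09}; see also \cite{EKRT14}. We include a proof for completeness.

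\begin{lemma}\label{AF}
An AF algebra $\CC$ with no nonzero unital quotient is $C^*(E)$ for a row-finite graph $E$ without sinks, such that every nonzero projection over $\CC$ is equivalent to a finite direct sum of vertex projections.
\end{lemma}

\begin{proof}
Let $C_1\subseteq C_2\subseteq\cdots$ be finite-dimensional subalgebras with dense union and units $1_n$. The ideal generated by $(1-1_n)\CC$ has unital quotient, so it is all of $\CC$. After passing to a subsequence, the ideal $A_{n+1}$ of $C_{n+1}$ generated by $1_{n+1}-1_n$ therefore contains $C_n$. Put $A_0=0$ and $A_1=C_1$. The $A_n$ increase, their union is dense, and each simple summand $w$ of $A_n$ contains a minimal projection $q_w$ orthogonal to $A_{n-1}$.

Take as vertices all the $q_w$ and all the nonzero remainders $r_n=1_{A_n}-1_{A_{n-1}}-\sum_wq_w$, where $w$ runs over the summands of $A_n$. Split $r_n$, and each $q_v$ chosen for $A_{n-1}$, into minimal projections of $A_n$. For each piece, take as an edge a partial isometry in $A_n$ from the appropriate $q_w$ onto that piece. This is a Cuntz--Krieger family for a row-finite graph without sinks or cycles, so (G3) applies. By induction on $n$, the range projections of the paths ending at $w$ add up to the unit of the summand $w$. Hence the family generates $\CC$. The last assertion holds because every projection over $\CC$ is equivalent to one over some $A_n$.
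\end{proof}

\begin{defin}
A graph $E$ with $C^*(E)$ simple is \emph{standard} if:
\begin{enumerate}[(i)]
\item every nonzero projection over $C^*(E)$ is equivalent to a finite direct sum of vertex projections;
\item unless $C^*(E)$ is a matrix algebra, $E$ has no sinks and every vertex is the source of infinitely many paths with regular range;
\item if $C^*(E)$ is purely infinite, there are at least two loops at every vertex.
\end{enumerate}
\end{defin}

The following is a variant of the range results for simple algebras in \cite{Szy02} and \cite[\S3]{EKTW16}.

\begin{propo}\label{standard}
Let $\CC$ be simple and stably isomorphic to a graph $C^*$-algebra. If $\CC$ is unital, assume that it has finite type. Then $\CC\cong C^*(E)$ for a standard graph $E$.
\end{propo}

\begin{proof}
If $\CC$ is AF and nonunital, apply Lemma~\ref{AF}. If it is AF and unital, then $K_0(\CC)\cong\Z$, so $\CC\cong\mathsf M_k$. We then take vertices $1,\dots,k$ and one edge from each $i\ge2$ to $1$.

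Otherwise $\CC$ is a UCT Kirchberg algebra with free $K_1$-group. Choose generators $(g_i)_{i\in\Lambda}$ of $K_0(\CC)$, where $\Lambda=\N$ in the nonunital case, while $\Lambda=\{1,\dots,n\}$ and $\sum_ig_i=-[1]$ in the unital case. List a basis for the group of relations among the $g_i$, together with $\rank K_1(\CC)$ zero vectors, as $(a_j)_{j\in\Gamma}$ with $\Gamma\subseteq\Lambda$. In the unital case there is room for this because $\rank K_1(\CC)\le\rank K_0(\CC)$. The map $\Z^{(\Gamma)}\to\Z^{(\Lambda)}$, $\delta_j\mapsto a_j$, has kernel $K_1(\CC)$ and cokernel $K_0(\CC)$.

Let $E^0=\Lambda\sqcup\{i':i\in\Lambda\}$, and define vectors in $\Z^{(E^0)}$ by
\[
b_{i'}=2\delta_i+\delta_{i'}\quad(i\in\Lambda),\qquad
b_j=a_j+m_j\sum_{i\in T_j}b_{i'}\quad(j\in\Gamma).
\]
Here $T_j\subseteq\Lambda$ is a finite set containing $\Lambda\cap\{1,j,j+1\}$ and the support of $a_j$, and $m_j$ is so large that $b_j$ is strictly positive at $i$ and $i'$ for all $i\in T_j$. If $b_v$ has been defined, let $v$ emit $b_v(w)+\delta_v(w)$ edges to $w$. Let each vertex of $\Lambda\setminus\Gamma$ emit infinitely many edges to every vertex. Then $E$ is strongly connected and satisfies (ii) and (iii).

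The map in (G1) is $\delta_v\mapsto b_v$. Using $b_{i'}$ to eliminate $\delta_{i'}$ gives $K_*(C^*(E))\cong K_*(\CC)$, with $[p_i]\mapsto g_i$ and $[p_{i'}]\mapsto-2g_i$. In the unital case the unit is sent to $-\sum_ig_i=[1]$. Since $-[p_i]=[p_i]+[p_{i'}]$, every class is a nonempty sum of vertex classes, and (i) follows. Finally, UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$ when unital, and by $(K_0,K_1)$ when nonunital and hence stable (\cite[Theorem~8.4.1]{Ror02}, \cite[Theorem~1.2]{Zha92}). So $C^*(E)\cong\CC$.
\end{proof}

\subsection*{Extensions}

From now on, $\A$ is a separable $C^*$-algebra with exactly one proper nontrivial ideal $\I$, and $\B=\A/\I$. Thus $\I$ and $\B$ are simple, $\I$ is essential and nonunital, and every element outside $\I$ is full. We consider the conditions
\begin{enumerate}[(1)]
\item $\partial_0\colon K_0(\B)\to K_1(\I)$ is zero;
\item $K_0(\B)_+=K_0(\B)$ implies $K_0(\A)_+=K_0(\A)$.
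\end{enumerate}

Suppose that each of $\I$ and $\B$ is AF or purely infinite. Then both have real rank zero \cite{Zha92}, and if (1) holds so does $\A$ \cite[Proposition~4]{LR95}. In that case hereditary subalgebras of matrix algebras over $\A$ have approximate units of projections, and projections lift from their quotients \cite{BP91}. In particular, an orthogonal sequence of projections in $\B$ can be lifted, one term at a time, to an orthogonal sequence which is also orthogonal to a given projection in $\I$.

Partial isometries lift as well. Let $P,Q$ be projections over $\A$, and let $u$ satisfy $u^*u=\pi(P)$ and $uu^*\le\pi(Q)$. Choose a lift $y=QyP$ of $u$ and a projection $e\le P$ over $\I$ with $\|(P-e)(y^*y-P)(P-e)\|<1$. The polar decomposition of $y(P-e)$ gives a partial isometry $V$ lifting $u$, with $V^*V\le P$ and $VV^*\le Q$. If $uu^*=\pi(Q)$, the \emph{index}
\[
\operatorname{ind}(u;P,Q)=[Q-VV^*]-[P-V^*V]\in K_0(\I)
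\]
is the same for all such lifts $V$. Indeed, it is the image of a relative cycle determined by $P$, $Q$ and $u$ under the excision isomorphism \cite[\S4.3]{HiR00}.

The extension \eqref{ses} is \emph{purely large} if, for every $x\in\A\setminus\I$, the algebra $\overline{x\I x^*}$ contains a stable subalgebra that is full in $\I$. The next lemma is a projection version of the fullness results in \cite{ET10,ERR14}.

\begin{lemma}\label{large}
Suppose that each of $\I$ and $\B$ is AF or purely infinite, that they are not both AF, and that \textup{(1)} and \textup{(2)} hold. Then
\begin{enumerate}[\upshape(i)]
\item $q\precsim P$ for every projection $q$ over $\I$ and every projection $P\in\A\setminus\I$;
\item $\I$ is stable and \eqref{ses} is purely large.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $P\I P$ contains a nonzero projection, this is clear for purely infinite $\I$. So let $\I$ be AF and $\B$ purely infinite. By (2) there is a projection $r$ over $\A$ with $[P]+[r]=0$. Working in the full unital corner $P\A P$, we find a projection $t$ with $P\oplus r\oplus t\sim t$. By iteration and fullness of $P$, every projection over $\A$ is subequivalent to $t$.

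Now $\pi(t)\precsim\pi(P)$, and lifting a partial isometry gives a projection $e\le t$ over $\I$ with $t-e\precsim P$. The corner over $\I$ cut out by $t$ has an approximate unit of projections $e+f$ with $f\le t-e$. As $e\oplus q\precsim t$, we have $e\oplus q\precsim e+f$ for one such $f$. Cancellation in $\I$ gives $q\precsim f\precsim P$.

(ii) Let $\CC\subseteq\A$ be a hereditary subalgebra not contained in $\I$, and let $q\in\CC\cap\I$ be a projection. The algebra $(1-q)\CC(1-q)$ contains a projection outside $\I$. By (i), $q$ is therefore equivalent in $\CC\cap\I$ to a projection orthogonal to $q$. For an algebra with a countable approximate unit of projections, this property implies stability \cite[Theorem~3.3]{HR98}. So $\CC\cap\I$ is stable, and it is full in $\I$ because it is nonzero. Apply this to $\CC=\A$, and to $\CC=\overline{x\A x^*}$, where $\CC\cap\I=\overline{x\I x^*}$.
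\end{proof}

We need the absorption theorem in the following form. The unital case is \cite[Theorem~6]{EK01}, and the case of a nonunital quotient is \cite[Theorem~2.1]{Gab16}.

\begin{theor}\label{absorb}
Let $\tau\colon\B\to\cM(\I)/\I$ be the Busby map of a purely large extension of separable $C^*$-algebras, with $\I$ stable and $\B$ nuclear. Let $\rho\colon\B\to\cM(\I)$ be a $*$-homomorphism, and $\dot\rho$ its image modulo $\I$. Assume that $\B$ is nonunital, or that $\tau$ and $\rho$ are both unital. Then the Cuntz sum $\tau\oplus\dot\rho$ is conjugate to $\tau$ by a unitary in $\cM(\I)$.
\end{theor}

\section{Toeplitz families}\label{toeplitz}

In this section $\B=C^*(F)$. A \emph{Toeplitz lift} is a Toeplitz $F$-family in $\A$ with $\pi(P_v)=p_v$ and $\pi(S_e)=s_e$. Its defects lie in $\I$. We first relate the existence of such a lift to conditions (1) and (2).

\begin{lemma}\label{liftnec}
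If a Toeplitz lift exists, then \textup{(1)} and \textup{(2)} hold.
\end{lemma}

\begin{proof}
The classes $[p_v]$ generate $K_0(\B)$ and come from $K_0(\A)$, so $\partial_0=0$. If $K_0(\B)_+=K_0(\B)$, then $\B$ is not AF, so $F$ has a cycle $\mu$, and $\mu$ has an exit. The projection $R=P_{s(\mu)}-S_\mu S_\mu^*$ is then outside $\I$, hence full, and $[R]=0$. Every element of $K_0(\A)=K_0(R\A R)$ has the form $[a]-n[R]=[a]$ for a projection $a$.
\end{proof}

\begin{lemma}\label{lift}
In the setting of Lemma~\ref{large}, suppose that $F$ is standard and $\B$ is not a matrix algebra. For any projection $q\in\I$, there is a Toeplitz lift which is orthogonal to $q$ and has nonzero defect at every regular vertex.
\end{lemma}

\begin{proof}
Lift the $p_v$ to mutually orthogonal projections $Q_v$ orthogonal to $q$. For regular $v$, the row $u_v=(s_e)_{s(e)=v}$ is a partial isometry from $\bigoplus_{s(e)=v}p_{r(e)}$ onto $p_v$. Put $d_v=\operatorname{ind}(u_v;\bigoplus Q_{r(e)},Q_v)$.

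If $\I$ is purely infinite, let $P_v=Q_v$. If $\I$ is AF, use Lemma~\ref{large}(i) to choose projections $x_v\le Q_v$ in $\I$ with $d_v+[x_v]>0$ for all regular $v$, and let $P_v=Q_v-x_v$. In this case $\B$ is purely infinite, so there are two loops at $v$, and
\begin{equation}\label{index}
\operatorname{ind}\Bigl(u_v;\bigoplus P_{r(e)},P_v\Bigr)=d_v-[x_v]+\sum_{s(e)=v}[x_{r(e)}]\ \ge\ d_v+[x_v]>0.
\end{equation}

For regular $v$, lift $u_v$ to a partial isometry $V$ such that $f=\bigoplus P_{r(e)}-V^*V$ and $g=P_v-VV^*$ are projections over $\I$. Cutting $V$ down by a nonzero projection over $\I$, we may assume $g\ne0$. Then $f$ is equivalent to a proper subprojection of $g$. This is automatic if $\I$ is purely infinite, and follows from \eqref{index} if $\I$ is AF. Add to $V$ a partial isometry implementing this equivalence. The entries of the resulting row are the required $S_e$, $s(e)=v$.

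If $v$ emits infinitely many edges $e_1,e_2,\dots$, we define $S_{e_n}$ recursively. Let $R=P_v-\sum_{i<n}S_{e_i}S_{e_i}^*$, and lift $s_{e_n}$ to a partial isometry $V\in R\A P_{r(e_n)}$. Since $R-VV^*\notin\I$, Lemma~\ref{large}(i) gives $P_{r(e_n)}-V^*V\precsim R-VV^*$. We extend $V$ to $S_{e_n}$ as before.
\end{proof}

The central observation is that a Toeplitz family is determined, modulo compact operators, by its defects. For a Hilbert $\I$-module $X$, let $\cL(X)=\cM(\cK(X))$ and $\cK(X)$ be the adjointable and the compact operators. If $X$ is countably generated, then $X\oplus\ell^2(\I)\cong\ell^2(\I)$ by Kasparov's stabilization theorem. If $X$ is also nonzero, hence full, then $X^\infty\cong\ell^2(\I)$ \cite[Theorem~6.2, Proposition~7.4]{Lan95}.

Let $\varphi$ and $\varphi'$ be families of operators on $X$ and $X'$, indexed by $F^0\sqcup F^1$. We write $\varphi\approx\varphi'$ if there is a unitary $U\colon X'\to X$ such that each member of $U\varphi'U^*$ differs from the corresponding member of $\varphi$ by a compact operator. A Toeplitz $F$-family on a countably generated module is \emph{admissible} if its defects are compact, its vertex projections are not compact, and, when $\B$ is unital, its vertex projections sum to $1$.

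\begin{propo}\label{unique}
Suppose that each of $\I$ and $\B$ is AF or purely infinite, that they are not both AF, and that $F$ has no sinks. Let $\varphi$ and $\varphi'$ be admissible families on $X$ and $X'$, with $D_vX\cong D_v'X'$ for every regular $v$. Then $\varphi\approx\varphi'$.
\end{propo}

\begin{proof}
We first note that an admissible family $\varphi=(P_v,S_e)$ satisfies
\begin{equation}\label{absorbs}
\varphi\approx\varphi\oplus\rho
\end{equation}
for every Cuntz--Krieger $F$-family $\rho$ on $\ell^2(\I)$, provided that the vertex projections of $\rho$ sum to $1$ when $\B$ is unital. Indeed, $\cK(X)$ is a simple essential ideal of $\cK(X)+C^*(\varphi)$, stably isomorphic to $\I$. The quotient is a nonzero quotient of the simple algebra $\B$, hence is $\B$, and $\varphi$ is a Toeplitz lift. By Lemmas~\ref{liftnec} and~\ref{large}, this extension is purely large and $\cK(X)$ is stable. Stability gives $X\cong X^\infty\cong\ell^2(\I)$, and \eqref{absorbs} follows from Theorem~\ref{absorb}.

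Next we construct a common inverse for $\varphi$ and $\varphi'$. Put $D_v=D_v'=0$ for infinite emitters $v$. Let $Z=\bigoplus_{v\in F^0}Z_v$, where each $Z_v$ is a copy of $\ell^2(\I)$. By stabilization there are unitaries
\[
\bigoplus_{s(e)=v}Z_{r(e)}\longrightarrow D_vX\oplus Z_v\qquad(v\in F^0).
\]
Let $W_e$ be the restriction to the summand indexed by $e$. We view it as a partial isometry on $X\oplus Z$ with initial space $Z_{r(e)}$. The range of $W_e$ is orthogonal to the ranges of all the $S_f$, and for regular $v$ we have $\sum_{s(e)=v}W_eW_e^*=D_v+1_{Z_v}$. Hence
\[
\rho=(P_v+1_{Z_v},\ S_e+W_e)
\]
is a Cuntz--Krieger family on $X\oplus Z\cong\ell^2(\I)$, of the kind allowed in \eqref{absorbs}. Let $\theta=(1_{Z_v},1_ZW_e)$, a family of operators on $Z$. Since $W_e-1_ZW_e=D_{s(e)}W_e$ is compact, $\rho\approx\varphi\oplus\theta$.

Identifying $D'_vX'$ with $D_vX$ and using the same unitaries, we obtain a Cuntz--Krieger family $\rho'\approx\varphi'\oplus\theta$, with the same $\theta$. Two applications of \eqref{absorbs} now give
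\[
\varphi\approx\varphi\oplus\rho'\approx\varphi\oplus\varphi'\oplus\theta\approx\varphi'\oplus\rho\approx\varphi'.\qedhere
\]
\end{proof}

It remains to pass from a suitable Toeplitz lift to a graph.

\begin{lemma}\label{glue}
Let $(P_v,S_e)$ be a Toeplitz lift. Let $\CC=C^*(E)$, with $E$ standard, be a nonzero hereditary subalgebra of $\I$ orthogonal to every $P_v$. Put $\cD_v=\{D_v\}$ if $v$ is regular and $\cD_v=\emptyset$ if $v$ is an infinite emitter. If $v$ is a sink, let $\cD_v$ be an infinite set of mutually orthogonal nonzero projections in $P_v\I P_v$. Suppose that
\begin{equation}\label{dense}
\I=\overline{\operatorname{span}}\Bigl(\CC\I\ \cup\bigcup_{\mu}\ \bigcup_{d\in\cD_{r(\mu)}}S_\mu d\,\I\Bigr),
\end{equation}
where $\mu$ runs over the finite paths in $F$. Then $\A$ is a graph $C^*$-algebra.
\end{lemma}

\begin{proof}
Let $q_w$, $w\in E^0$, be the vertex projections of $\CC$. Since $\CC$ is full in $\I$ and $E$ is standard, each $d\in\cD_v$ is a finite orthogonal sum $\sum tt^*$, where each $t\in\I$ satisfies $t^*t=q_w$ for some $w$. Form a graph $G$ from $F\sqcup E$ by adding an edge from $v$ to $w$ for each such $t$.

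The $P_v$, the $S_e$, the $t$'s and the generators of $\CC$ form a Cuntz--Krieger $G$-family. Indeed, at a regular vertex of $F$ the new edges fill the defect, every other vertex of $F$ emits infinitely many edges in $G$, and no new edges leave $E$. A cycle of $G$ lies in $F$ or in $E$, where it has an exit by simplicity. By (G3), the family generates a subalgebra $\A_0\cong C^*(G)$.

Let $\mathcal X\subseteq\A_0$ consist of $\CC$ and all the elements $S_\mu t$. Each $x\in\mathcal X$ lies in $\overline{x\CC}$, and $\mathcal X\I$ spans a dense subspace of $\I$ by \eqref{dense}. Since $\CC\I\CC\subseteq\CC$,
\[
\I=\overline{\operatorname{span}}\,\mathcal X\I\mathcal X^*
=\overline{\operatorname{span}}\,\mathcal X\CC\I\CC\mathcal X^*\subseteq\A_0.
\]
As $\pi(\A_0)=\B$, we conclude that $\A_0=\A$.
\end{proof}

\section{The main result}\label{mainsec}

\begin{theor}[{\cite[Theorem~4.1]{EGKRT}}]\label{main}
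Suppose that the $C^*$-algebra $\A$ has exactly one proper nontrivial ideal $\I$, and that $\I$ and $\B=\A/\I$ are graph $C^*$-algebras. In order that $\A$ be a graph $C^*$-algebra, it is necessary and sufficient that
\begin{enumerate}[\upshape(1)]
\item $\partial_0\colon K_0(\B)\to K_1(\I)$ vanishes;
\item $K_0(\B)_+=K_0(\B)$ implies $K_0(\A)_+=K_0(\A)$; and
\item if $\A$ is unital, then $\I$ has finite type: $K_0(\I)$ is finitely generated, $\rank K_1(\I)\le\rank K_0(\I)$, and $K_0(\I)\cong\Z$ whenever $K_0(\I)_+\ne K_0(\I)$.
\end{enumerate}
\end{theor}

\begin{proof}
\step{1}{Necessity}
Let $\A=C^*(G)$. Being unique, $\I$ is invariant under the gauge action. We apply the description of gauge-invariant ideals in \cite[Corollary~3.5, Theorem~3.6]{BHRS}. The set $H=\{v:p_v\in\I\}$ is nonempty and hereditary. Since $\I$ is maximal, it is the largest gauge-invariant ideal with this set of vertices. Hence $\pi$ identifies $\B$ with $C^*(F)$, where $F$ has vertices $G^0\setminus H$ and edges $r^{-1}(G^0\setminus H)$. The generators of $\A$ indexed by $F$ form a Toeplitz lift, so Lemma~\ref{liftnec} gives (1) and (2).

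If $\A$ is unital, then $H$ is finite. The corner of $\I$ cut out by $\sum_{v\in H}p_v$ is the algebra of the graph $(H,s^{-1}(H))$ \cite[Proposition~3.4]{BHRS}. This is a unital simple graph algebra stably isomorphic to $\I$, so Lemma~\ref{unital} gives (3).

\medskip
For the rest of the proof we assume (1)--(3) and fix a nonzero projection $q\in\I$.

\step{2}{The complementary corner}
Suppose that $\B$ is unital, and let $P\in\A$ be a projection which lifts $1_\B$ and is orthogonal to $q$. Then $\CC_P=(1-P)\A(1-P)$ is a nonzero hereditary subalgebra of $\I$, hence simple and stably isomorphic to $\I$. If $\CC_P$ has a unit $e$, then $P+e$ is a unit for $\A$, so $\CC_P$ has finite type by (3). Unital or not, $\CC_P$ therefore has a standard graph, by Proposition~\ref{standard}. We also note that $\overline{\CC_P\I}=(1-P)\I$.

\step{3}{Two elementary cases}
If $\I$ and $\B$ are AF and $\B$ is nonunital, then $\A$ is AF \cite[Chapter~9]{Eff81} and has no nonzero unital quotient. Lemma~\ref{AF} then applies.

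Next let $\B=\mathsf M_k=C^*(F)$, where $F$ has vertices $1,\dots,k$ and an edge $e_i$ from $i$ to $1$ for each $i\ge2$. Lift the $p_i$ to mutually orthogonal projections $Q_i$ orthogonal to $q$. Lift the $s_{e_i}$ in turn to partial isometries $V_i\in Q_i\A Q_1$, each time replacing $Q_1$ by $V_i^*V_i$. Let $P_1$ be the final value of $Q_1$, and put $S_{e_i}=V_iP_1$ and $P_i=S_{e_i}S_{e_i}^*$. This is a Toeplitz lift with zero defects.

Because $\I$ is essential and $P_1\notin\I$, the algebra $P_1\I P_1$ is nonunital. It therefore has an infinite sequence $\cD_1$ of mutually orthogonal nonzero projections whose partial sums form an approximate unit. With $P=\sum_iP_i$ and $\CC=\CC_P$, condition \eqref{dense} holds, and Lemma~\ref{glue} applies.

\step{4}{All remaining cases}
By Lemma~\ref{unital} and Step~3, we may assume that $\B$ is not a matrix algebra and that $\I$ and $\B$ are not both AF. Lemma~\ref{unital} and Proposition~\ref{standard} give $\B=C^*(F)$ with $F$ standard. Lemma~\ref{lift} gives a Toeplitz lift $\varphi=(P_v,S_e)$ which is orthogonal to $q$ and has nonzero defects $D_v$. Regard $\A$ as a subalgebra of $\cM(\I)=\cL(\I)$. If $\B$ is unital, let $P=\sum_vP_v$ and $X=P\I$; otherwise let $X=\I$. Then $\varphi$ is admissible on $X$.

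Form the Fock module
\[
Y=\bigoplus_\mu Y_\mu,\qquad Y_\mu=D_{r(\mu)}\I,
\]
where $\mu$ runs over the finite paths in $F$ with regular range. Let $P'_v$ be the projection onto the summands with $s(\mu)=v$. Let $S'_e$ map $Y_\mu$ identically onto $Y_{e\mu}$ if $s(\mu)=r(e)$, and be zero on the other summands. Put $X'=Y$ if $\B$ is unital. Otherwise put $X'=Y\oplus\I$, and let all these operators vanish on the extra summand.

Then $\varphi'=(P'_v,S'_e)$ is a Toeplitz family on $X'$. Its defect $D_v'$ is the compact projection onto $Y_v=D_v\I=D_vX$. No $P'_v$ is compact, since its range is an infinite direct sum of nonzero modules. So $\varphi'$ is admissible, and Proposition~\ref{unique} yields a unitary $U\colon X'\to X$ such that $U\varphi'U^*$ agrees with $\varphi$ modulo $\cK(X)\subseteq\I$. Thus $(P''_v,S''_e)=U\varphi'U^*$ is again a Toeplitz lift in $\A$, and
\[
UY=\bigoplus_\mu S''_\mu D''_{r(\mu)}\I.
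\]

If $\B$ is unital, take $\CC=\CC_P$, which has a standard graph by Step~2. Otherwise take $\CC=U\cK(0\oplus\I)U^*$. This is a hereditary subalgebra of $\I$ isomorphic to the nonunital algebra $\I$, so it has a standard graph by Proposition~\ref{standard}. In both cases $\CC$ is orthogonal to every $P''_v$, and $\I=UY\oplus\overline{\CC\I}$. This is condition \eqref{dense}, so $\A$ is a graph $C^*$-algebra by Lemma~\ref{glue}.
\end{proof}

\end{document}
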